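\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\def\A{\mathrm{A}} \def\Sy{\mathrm{S}} \def\D{\mathrm{D}} \def\Z{\mathrm{C}} \def\M{\mathrm{M}}
\def\K{\mathbf{K}} \def\Nor{\mathbf{N}} \def\Cen{\mathbf{C}} \def\bfO{\mathbf{O}}
\def\Aut{\mathrm{Aut}} \def\Out{\mathrm{Out}} \def\GF{\mathrm{GF}} \def\Pa{\mathrm{P}}
\def\GL{\mathrm{GL}} \def\SL{\mathrm{SL}} \def\PSL{\mathrm{PSL}} \def\PGL{\mathrm{PGL}}
\def\AGL{\mathrm{AGL}} \def\GaL{\mathrm{\Gamma L}} \def\AGaL{\mathrm{A\Gamma L}}
\def\PGaL{\mathrm{P\Gamma L}} \def\SU{\mathrm{SU}} \def\PSU{\mathrm{PSU}}
\def\Sp{\mathrm{Sp}} \def\PSp{\mathrm{PSp}} \def\POm{\mathrm{P\Omega}} \def\GO{\mathrm{O}}
\def\HS{\mathrm{HS}} \def\SD{\mathrm{SD}} \def\Ga{\Gamma} \def\Si{\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
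\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[$2$-Arc-transitive graphs and solvable groups]{$2$-Arc-transitive graphs with a solvable transitive subgroup, and bipartite Cayley graphs of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xia described, up to normal covers, the non-bipartite $2$-arc-transitive graphs that admit a solvable vertex-transitive group. We drop the hypothesis that the graph is non-bipartite, and in the bipartite case we require transitivity on one part only. The resulting list consists of explicit infinite families and $24$ sporadic graphs, and every graph on it occurs.

\medskip
\noindent Key words and phrases: $2$-arc-transitive graphs; bipartite graphs; solvable groups; factorizations
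\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to normal covers, all $2$-arc-transitive graphs with a solvable vertex-transitive group of automorphisms (Theorem~\ref{Main}). For Cayley graphs the outcome reads as follows.
\begin{quote}
{\it A connected $2$-arc-transitive Cayley graph of a solvable group, of valency at least three, is a normal cover of a complete or complete bipartite graph, a graph of affine type, a point-hyperplane graph, one of $23$ sporadic graphs, or the standard double cover of one of these.}
\end{quote}

\subsection{Solvable factors and Cayley graphs}

All groups and graphs are finite. An \emph{$s$-arc} of a graph is a walk $(\alpha_0,\dots,\alpha_s)$ with $\alpha_{i-1}\neq\alpha_{i+1}$ for $0<i<s$. A regular graph $\Si$ is \emph{$(X,s)$-arc-transitive} if $X\leqslant\Aut(\Si)$ is transitive on its $s$-arcs, and \emph{$(X,s)$-transitive} if $s$ is largest with this property. For $N\trianglelefteq X$, the \emph{normal quotient} $\Si_N$ has the $N$-orbits as vertices, two orbits being adjacent if an edge of $\Si$ joins them. If $\Si_N$ has the same valency as $\Si$, then $\Si$ is a \emph{normal cover} of $\Si_N$. The \emph{standard double cover} of a graph is its direct product with $\K_2$.

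Li and Xia \cite[Theorem~1.1]{LX} classified the factorizations of almost simple groups with a solvable factor. The solvable factors have since been described more precisely in \cite{BL,FLLWXZ}. As an application, \cite[Theorem~1.2]{LX} describes the normal quotients of the \emph{non-bipartite} $(X,2)$-arc-transitive graphs for which $X$ has a solvable vertex-transitive subgroup. Zhou \cite{Zhou} then proved that a connected non-bipartite Cayley graph of a solvable group, of valency at least three, is never $3$-arc-transitive. Cayley graphs of solvable groups with $s\geqslant3$, bipartite ones included, are the subject of Li, Pan and Zhang \cite{LPZ}. We cite that paper from memory and claim no novelty in its range. For $s=2$ we know of bipartite classifications only for special classes of solvable groups, such as abelian \cite{LP} and dihedral \cite{DMM} groups. This leaves the following problem.

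\medskip
{\sc Problem.} Classify the $2$-arc-transitive graphs with a solvable vertex-transitive group, bipartite or not, up to normal covers.
\medskip

The bipartite case does not follow from the non-bipartite one. The subgroup preserving the two parts need not be quasiprimitive on them \cite{DGLP}, and most of the bipartite graphs below are not double covers of non-bipartite examples.

\subsection{The classification}

The graphs $\mathcal{D}(p,J)$, $\mathcal{I}(n,q)$ and $\mathcal{A}(n,q,C)$ are defined in Section~\ref{SecEx}. Each row of Table~\ref{TabMain} stands for one graph. It is the unique connected graph of the given order and valency that is $2$-arc-transitive under a group with socle $T$ and has the given vertex stabilizer $T_\alpha$. These graphs are constructed in Section~\ref{SecAS}.

\begin{theorem}\label{Main}
Let $\Si$ be a connected $(X,2)$-arc-transitive graph of valency at least three. Suppose that a solvable subgroup of $X$ is transitive on the vertices of $\Si$ or, if $\Si$ is bipartite, on one of its parts. Let $N$ be maximal among the normal subgroups of $X$ with at least three orbits. Then $\Si$ is a normal cover of $\Ga=\Si_N$, and one of the following holds.
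\begin{itemize}
\item[(a)] $\Ga=\K_n$ with $n\geqslant4$, or $\Ga=\K_{n,n}$ with $n\geqslant3$.
\item[(b)] $\Ga$ is a Cayley graph of $\Z_2^d$ and $X/N$ is a primitive affine group. These graphs are listed in \cite{IP}.
\item[(c)] $\Ga=\mathcal{D}(p,J)$.
\item[(d)] $\Ga=\mathcal{I}(n,q)$ or $\mathcal{A}(n,q,C)$.
\item[(e)] $\Ga$ is one of the $24$ graphs in \emph{Table~\ref{TabMain}}.
\item[(f)] $\Ga$ is the standard double cover of $\K_n$ with $n\geqslant4$, or of a graph in rows \emph{1--8} of \emph{Table~\ref{TabMain}}.
\end{itemize}
Conversely, each of these graphs has a $2$-arc-transitive group satisfying the hypothesis. The solvable subgroup can be chosen vertex-transitive if and only if the graph is not the one in row~\emph{24}.
\end{theorem}

\begin{table}[htbp]
\caption{The sporadic graphs. Rows 1--8 are non-bipartite and rows 9--24 are bipartite.}\label{TabMain}
\centering\small
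\begin{tabular}{|r|l|l|r|r||r|l|l|r|r|}
\hline
row & $T$ & $T_\alpha$ & order & val. & row & $T$ & $T_\alpha$ & order & val.\\
\hline
1 & $\PSL_2(5)$ & $\Sy_3$ & 10 & 3 & 13 & $\PSL_2(23)$ & $\Sy_4$ & 506 & 3\\
2 & $\PSL_2(9)$ & $\D_{10}$ & 36 & 5 & 14 & $\PSL_2(27)$ & $\D_{28}$ & 702 & 7\\
3 & $\PSL_2(11)$ & $\A_4$ & 55 & 4 & 15 & $\PSL_2(29)$ & $\A_5$ & 406 & 5\\
4 & $\PSL_2(19)$ & $\A_5$ & 57 & 6 & 16 & $\PSL_2(29)$ & $\A_5$ & 406 & 6\\
5 & $\PSL_2(23)$ & $\Sy_4$ & 253 & 4 & 17 & $\PSL_2(59)$ & $\A_5$ & 3422 & 5\\
6 & $\PSL_2(59)$ & $\A_5$ & 1711 & 6 & 18 & $\PSL_3(3)$ & $3^2{:}\SD_{16}$ & 78 & 9\\
7 & $\PSU_3(5)$ & $\A_7$ & 50 & 7 & 19 & $\PSL_3(4)$ & $2^4{:}\D_{10}$ & 252 & 16\\
8 & $\HS$ & $\M_{22}$ & 100 & 22 & 20 & $\PSL_5(2)$ & $\Pa_2$ & 310 & 7\\
9 & $\PSL_2(11)$ & $\A_5$ & 22 & 5 & 21 & $\PSU_3(3)$ & $\PSL_2(7)$ & 72 & 7\\
10 & $\PSL_2(11)$ & $\A_5$ & 22 & 6 & 22 & $\PSU_3(5)$ & $\A_7$ & 100 & 15\\
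11 & $\PSL_2(11)$ & $\D_{12}$ & 110 & 3 & 23 & $\PSU_4(3)$ & $\PSL_3(4)$ & 324 & 21\\
12 & $\PSL_2(19)$ & $\A_5$ & 114 & 5 & 24 & $\M_{12}$ & $\PSL_2(11)$ & 288 & 11\\
\hline
\end{tabular}
\end{table}

\begin{corollary}\label{Cor}
In Theorem~\emph{\ref{Main}}, let $\Si$ be $(X,s)$-transitive with $s\geqslant3$. Then either
\begin{itemize}
\item[(a)] $s=3$, and $\Ga$ is $\K_{n,n}$, the graph in row \emph{1}, \emph{7}, \emph{11} or \emph{20} of \emph{Table~\ref{TabMain}}, or the standard double cover of the graph in row \emph{7}; or
\item[(b)] $s=4$, and $\Ga$ is $\mathcal{I}(3,q)$ or the graph in row \emph{13}.
\end{itemize}
\end{corollary}

Several comments are in order.
\begin{itemize}
\item[(i)] Theorem~\ref{Main} contains the classification in \cite[Theorem~1.2]{LX}. It also makes the case of socle $\PSL_2(q)$ explicit, which \cite{LX} refers to \cite{HNP}: the non-bipartite graphs are complete graphs and those in rows 1--6.
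\item[(ii)] Transitivity on one part is enough, so the theorem applies to the $2$-arc-transitive bipartite bi-Cayley graphs of solvable groups whose two orbits are the parts.
\item[(iii)] Rows 1, 2, 4, 7 and 8 are the Petersen, Sylvester, Perkel, Hoffman--Singleton and Higman--Sims graphs. Many of the other graphs are also known individually. The contribution here is that the list is complete.
\item[(iv)] As in \cite{LX}, the theorem identifies the quotients $\Ga$. It does not list their covers, or say which covers are Cayley graphs.
\item[(v)] The proof uses the factorization theorem of \cite{LX}, and hence the classification of finite simple groups and the computations in \cite{LX}. It needs no further machine computation.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}

Group notation follows \cite{Atlas,LX}. In particular, $\D_{2n}$ is dihedral of order $2n$, $\Pa_i$ is a maximal parabolic subgroup, and $Y^{(\infty)}$ is the last term of the derived series of $Y$. For a prime $r$ we write $n_r=r^{v_r(n)}$ for the $r$-part of $n$. Facts about individual small simple groups are taken from \cite{Atlas}, and facts about subgroups of $\PSL_2(q)$ from Dickson's list.

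From now on, $\Ga$ is a connected $(X,2)$-arc-transitive graph of valency $k\geqslant3$, $\{\alpha,\beta\}$ is an edge, and $g\in X$ interchanges $\alpha$ and $\beta$. Thus $g$ normalizes $X_{\alpha\beta}$, and $X_\alpha$ is $2$-transitive on the neighborhood $\Ga(\alpha)$. If $\Ga$ is bipartite, let $G$ be the subgroup of $X$ preserving the parts; otherwise let $G=X$. Put $\Delta=\alpha^G$ and $\Delta'=\beta^G$. For $Y\leqslant X$, the kernel of $Y_\alpha$ on $\Ga(\alpha)$ is written $Y_\alpha^{[1]}$.

\subsection{Elementary facts concerning $2$-arc-transitive graphs}

\begin{lemma}\label{Basic}
The following statements hold.
\begin{itemize}
\item[(a)] Let $A\leqslant X_\alpha$ and $B\leqslant X_\beta$ be transitive on $\Ga(\alpha)$ and $\Ga(\beta)$ respectively. Then no nontrivial subgroup of $X_{\alpha\beta}$ is normalized by both $A$ and $B$. In particular, none is normalized by both $X_\alpha$ and $g$.
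\item[(b)] Let $K\trianglelefteq X$ with $K\leqslant G$ and $K_\alpha\neq1$. Then $K_\alpha$ is transitive on $\Ga(\alpha)$ and $K=\langle K_\alpha,K_\beta\rangle$. If $A\leqslant K_\alpha$ is normal in $X_\alpha$ and transitive on $\Ga(\alpha)$, then $\langle A,A^g\rangle\trianglelefteq K$.
\item[(c)] Every prime divisor of $|X_{\alpha\beta}|$ is less than $k$.
\item[(d)] If $\Ga$ is not complete bipartite, then $G$ is faithful on $\Delta$ and on $\Delta'$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), connectedness makes $\langle A,B\rangle$ transitive on the edges, and hence on $\Delta$. A subgroup of $X_{\alpha\beta}$ that it normalizes therefore fixes every vertex.

A normal subgroup of $X_\alpha$ is transitive or trivial on $\Ga(\alpha)$. If $K_\alpha$ were trivial on $\Ga(\alpha)$, then $K_\alpha=K_\beta$, against (a). So $\langle K_\alpha,K_\beta\rangle$ is transitive on $\Delta$ and equals $K$. Also $K_\alpha=AK_{\alpha\beta}$ and $K_\beta=A^gK_{\alpha\beta}$, and $K_{\alpha\beta}$ normalizes $A$ and $A^g$. This gives (b).

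An element of prime order $r\geqslant k$ that fixes an arc fixes all neighbors of its ends, so (c) follows by connectedness. Finally, a nontrivial kernel of $G$ on $\Delta$ is transitive on $\Ga(\gamma)$ for every $\gamma\in\Delta$. It is then transitive on $\Delta'$, and $\Ga$ is complete bipartite.
\end{proof}

\begin{theorem}[{Praeger \cite[Theorem~4.1]{Praeger}}]\label{Quotient}
Let $\Si$ be connected and $(X,s)$-transitive with $s\geqslant2$, and let $N\trianglelefteq X$ have at least three orbits. Then $N$ is semiregular, $\Si$ is a normal cover of $\Si_N$, and $X/N$ acts faithfully on $\Si_N$, which is $(X/N,s)$-transitive.
\end{theorem}

\subsection{Results on finite simple groups}

The socle of a $2$-transitive group is either elementary abelian and regular, or nonabelian simple. We use the list of the simple socles and their degrees in \cite[Table~7.4]{Cameron}. They are the groups $\A_n$, $\PSL_n(q)$, $\PSU_3(q)$, $\Sp_{2m}(2)$, the Suzuki and small Ree groups, the five Mathieu groups, $\HS$ and $\mathrm{Co}_3$. The point stabilizers in that list have the following property.

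\begin{lemma}\label{Centralizer}
If a nonabelian simple group $T$ is the socle of a $2$-transitive group and $T_0$ is a point stabilizer in $T$, then $\Cen_{\Aut(T)}(T_0)=1$.
\end{lemma}

\begin{theorem}[Kazarin \cite{Kazarin}]\label{Kazarin}
Each nonabelian composition factor of a product of two solvable groups is $\PSL_2(q)$, $\PSL_3(q)$ with $q\leqslant8$, $\A_8$, $\PSU_3(8)$, $\PSU_4(2)$ or $\M_{11}$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~8.15 and Theorem~8.17]{LX}}]\label{Out}
Let $T$ be a nonabelian simple group.
\begin{itemize}
\item[(a)] For each solvable $S<T$, some prime divides $|T|$ but not $|S|$.
\item[(b)] If a prime $r$ divides $|T|$, then $|T|_r\geqslant r|\Out(T)|_r$. For $r=2$, equality implies that $T\cong\PSL_2(q)$.
\end{itemize}
\end{lemma}

The next theorem is the part of \cite[Theorem~1.1 and Propositions~4.1, 4.3, 4.4]{LX} that we need. It concerns only the intersections of the factors with the socle.

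\begin{theorem}[Li and Xia]\label{Factor}
Let $G=RH$ be almost simple with socle $T$, where $R$ is solvable and $H$ is core-free, and let $M=H\cap T$. Up to automorphisms of $T$ and isomorphisms between simple groups, one of the following holds.
\begin{itemize}
\item[(a)] $T=\PSL_n(q)$ with $n\geqslant2$, and $q^{n-1}{:}\SL_{n-1}(q)\trianglelefteq M\leqslant\Pa_1$.
\item[(b)] $T=\PSL_2(q)$, $M\leqslant\D_{2(q+1)/(2,q-1)}$, and $R$ fixes a point of the projective line.
\item[(c)] $T=\A_n$ with $n\geqslant7$, and $\A_{n-j}\trianglelefteq M\leqslant\Sy_{n-j}\times\Sy_j$, where $j\in\{1,2\}$, or $j=3$ and $n\in\{8,32\}$.
\item[(d)] $(T,M^{(\infty)})$ is $(\POm_{2m+1}(q),\Omega^-_{2m}(q))$ or $(\PSU_{2m}(q),\SU_{2m-1}(q))$ with $m\geqslant2$ and $(m,q)\neq(2,2)$, or $(\POm^+_{2m}(q),\Omega_{2m-1}(q))$ with $m\geqslant3$ and $(m,q)\neq(3,2)$. In each case $M^{(\infty)}$ is embedded naturally, and $\POm_{2m+1}(q)$ means $\Sp_{2m}(q)$ if $q$ is even.
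\item[(e)] $(T,M)$ lies in \emph{Table~\ref{TabPairs}} or \emph{Table~\ref{TabOrbits}}. If $(T,M)=(\PSL_3(4),7{:}3)$ then $R\cap T=2^4{:}\D_{10}$. If $(T,M)=(\PSU_3(8),19{:}3)$ then $R\cap T$ is a Borel subgroup.
\end{itemize}
\end{theorem}

\begin{table}[htbp]
\caption{}\label{TabPairs}
\centering\small
\begin{tabular}{|r|p{13cm}|}
\hline
row & pairs $(T,M)$\\
\hline
1 & $(\PSL_2(q),\A_5)$ with $q\in\{11,16,19,29,59\}$, $(\PSL_2(11),\A_4)$, $(\PSL_2(23),\Sy_4)$\\
2 & $(\PSL_3(3),13)$, $(\PSL_3(3),13{:}3)$, $(\PSL_3(4),7{:}3)$, $(\PSL_3(8),73{:}3)$, $(\PSU_3(8),19{:}3)$, $(\M_{11},11{:}5)$\\
3 & $(\PSL_3(q),\AGaL_1(q^2)\cap T)$ with $q\in\{3,4\}$\\
4 & $T=\PSU_4(2)$ and $M=2^4{:}5$, $2^4{:}\D_{10}$ or $2^4{:}\A_5$; $(\PSU_4(8),\Pa_2)$\\
5 & $T=\PSU_4(2)$, and $M=\A_5$, $\Sy_5$ or a $\{2,3\}$-group with $|\bfO_3(M)|\geqslant27$\\
6 & $(\PSL_4(3),\PSL_3(3))$, $(\PSL_4(3),(4\times\A_6){:}2)$, $(\PSL_4(4),(5\times\PSL_2(16)){:}2)$\\
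7 & $(\PSp_6(3),\PSL_2(27){:}3)$, $(\Omega_7(3),\Sp_6(2))$, $(\Omega_8^+(2),\A_9)$\\
8 & $(\Omega_7(3),\mathrm{G}_2(3))$, $(\POm_8^+(3),\Omega_8^+(2))$, $(\mathrm{He},\Sp_4(4){:}2)$, $(\mathrm{Suz},\mathrm{G}_2(4))$\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{}\label{TabOrbits}
\centering\small
\begin{tabular}{|l|l|l||l|l|l|}
\hline
$T$ & $M$ & orbit lengths & $T$ & $M$ & orbit lengths\\
\hline
$\A_6$ & $\A_5$ & $5;\ 6$ & $\M_{23}$ & $2^4{:}\A_7$ & $112,140$\\
$\M_{11}$ & $\M_{10}$ & $10$ & $\mathrm{J}_2$ & $\PSU_3(3)$ & $36,63$\\
$\M_{11}$ & $\PSL_2(11)$ & $11$ & $\HS$ & $\M_{22}$ & $22,77$\\
$\M_{12}$ & $\M_{11}$ & $11;\ 12$ & $\Sp_6(2)$ & $\A_8$, $\Sy_8$ & $35$\\
$\M_{22}$ & $\PSL_3(4)$ & $21$ & $\PSL_3(8)$ & Borel & $8,8,64,64,512$\\
$\M_{23}$ & $\M_{22}$ & $22$ & $\PSU_3(8)$ & Borel & $512$\\
$\M_{24}$ & $\M_{23}$ & $23$ & $\PSL_5(2)$ & $\Pa_2$ & $42,112;\ 7,64,84$\\
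$\M_{11}$ & $\M_9.2$ & $18,36$ & $\PSU_3(3)$ & $\PSL_2(7)$ & $7,7,21$\\
$\M_{12}$ & $\PSL_2(11)$ & $11,11,55,66$ & $\PSU_3(5)$ & $\A_7$ & $7,42;\ 15,35;\ 15,35$\\
$\M_{23}$ & $\PSL_3(4){:}2$ & $42,210$ & $\PSU_4(3)$ & $\PSL_3(4)$ & $56,105;\ 21,21,120$\\
\hline
\end{tabular}
\end{table}

Table~\ref{TabOrbits} also records the lengths of the orbits of $M$ on the $\Aut(T)$-conjugates of $\Nor_T(M)$ other than $\Nor_T(M)$ itself. Semicolons separate the $T$-classes, and the class of $\Nor_T(M)$ comes first. These numbers are standard \cite{Atlas,BCN,PS}, except perhaps the last three, which are obtained as follows. Both classes of $\PSL_3(4)$ in $\PSU_4(3)$ afford the permutation character $1a+21a+140a$. So $M$ has three orbits on the other class, none of them trivial. Their lengths add up to $162$ and lie in $\{21,56,105,120,126\}$, which forces $21,21,120$.

\section{Examples}\label{SecEx}

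\begin{construction}
Let $Y\leqslant\Sy_k$ be $2$-transitive with $k\geqslant3$, and let $p$ be a prime. Let $e_1,\dots,e_k$ be the standard basis of the permutation module $\GF(p)^k$. Let $I$ be the submodule of vectors with coordinate sum $0$, and let $J$ be a maximal $Y$-submodule of $I$. The graph $\mathcal{D}(p,J)$ has parts $I/J$ and $(e_1+I)/J$, and for $x\in I$ the neighbors of $x+J$ are the cosets $x+e_i+J$.
\end{construction}

\begin{construction}
For $n\geqslant3$, let $\mathcal{I}(n,q)$ be the incidence graph of the $1$-spaces and hyperplanes of $\GF(q)^n$. Now let $n\geqslant2$ with $q^{n-1}\geqslant4$, and let $C\leqslant\GF(q)^\times$. The vertices of $\mathcal{A}(n,q,C)$ are the sets $vC$ and $\varphi C$, where $v$ is a nonzero vector and $\varphi$ is a nonzero linear form. The vertices $vC$ and $\varphi C$ are adjacent when $\varphi(v)\in C$.
\end{construction}

\begin{proposition}\label{Examples}
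Each of $\mathcal{D}(p,J)$, $\mathcal{I}(n,q)$ and $\mathcal{A}(n,q,C)$ is connected, and has a $2$-arc-transitive group containing a solvable vertex-transitive subgroup.
\end{proposition}

\begin{proof}
The vectors $e_i-e_j$ with $i\neq j$ form one $Y$-orbit and span $I$, so none lies in $J$. Hence $\mathcal{D}(p,J)$ is connected of valency $k$. The translations by $I/J$ and the map $x\mapsto e_1-x$ generate a solvable regular group. The group $Y$ fixes the vertex $J$ and is $2$-transitive on its neighbors.

In the other two graphs, linearly independent vectors have a common neighbor, so the graphs are connected. The stabilizer of a vertex in $\GL_n(q)$ induces $\PGL_{n-1}(q)$ or $\AGL_{n-1}(q)$ on its neighbors. Identify both the vectors and the forms with $\GF(q^n)$, using the pairing $\mathrm{Tr}(xy)$. Then the maps $(x,y)\mapsto(ax,a^{-1}y)$ and the interchange of $x$ and $y$ generate a vertex-transitive dihedral group.
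\end{proof}

\section{Reduction to affine and almost simple groups}

Throughout this section and the next we assume the following.

\begin{hypothesis}\label{Hypo}
The graph $\Ga$ is not complete bipartite, every nontrivial normal subgroup of $X$ has at most two orbits, and a solvable subgroup $R\leqslant G$ is transitive on $\Delta$.
\end{hypothesis}

If $\Ga$ is bipartite then it has at least six vertices, so $X$ has no normal subgroup of order two. Hence every minimal normal subgroup of $X$ lies in $G$ and is transitive on $\Delta$ and on $\Delta'$. In this section $N$ denotes such a subgroup.

\begin{lemma}\label{Affine}
If $N$ is abelian, then part \emph{(b)} or \emph{(c)} of Theorem~\emph{\ref{Main}} holds for $\Ga$, and $\Ga$ is not $(X,3)$-arc-transitive.
\end{lemma}

\begin{proof}
By Lemma~\ref{Basic}(d), the elementary abelian $p$-group $N$ is regular on $\Delta$ and on $\Delta'$. Write $N$ additively and $\Ga(\alpha)=\{\beta+s_1,\dots,\beta+s_k\}$ with $s_1=0$. Then $\Ga(\beta)=\{\alpha-s_1,\dots,\alpha-s_k\}$. The bijection $\beta+s_i\mapsto\alpha-s_i$ commutes with $X_{\alpha\beta}$, so $X$ is not transitive on the $3$-arcs.

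If $\Ga$ is not bipartite, then it is a Cayley graph of $N$, and $X_\alpha$ is irreducible on $N$. The pairs $\{s,-s\}$ in the connection set are blocks for $X_\alpha$, so $p=2$. This is part (b).

Let $\Ga$ be bipartite. The linear map $I\to N$ given by $\sum x_ie_i\mapsto\sum x_is_i$ commutes with $X_\alpha$, and it is onto because $\Ga$ is connected. If $J$ is its kernel, then $\Ga\cong\mathcal{D}(p,J)$, and it remains to show that $J$ is maximal. Since $g$ maps $\Ga(\alpha)$ to $\Ga(\beta)$, there is a permutation $\tau$ fixing $1$ such that $s_i^g=-s_{i^\tau}$. Hence $J$ is invariant under the $2$-transitive group $Y=\langle X_\alpha^{\Ga(\alpha)},\tau\rangle$. Every $Y$-submodule of $I/J\cong N$ is normal in $X=\langle X_\alpha,g\rangle$, so $I/J$ is irreducible.
\end{proof}

Now let $N=T_1\times\dots\times T_\ell$ with $T_i\cong T$ nonabelian simple. We shall prove that $\ell=1$. The use of Kazarin's theorem and of $r$-parts comes from \cite[Section~8.3]{LX}. The stabilizer bound in Lemma~\ref{Stabilizer}, which is related to \cite{LSS}, replaces the case analysis of affine $2$-transitive groups made there.

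\begin{lemma}\label{NotSubdirect}
We have $\Cen_X(N)=1$, and neither $N_\alpha$ nor $N_\beta$ projects onto any $T_i$.
\end{lemma}

\begin{proof}
Suppose first that $\Cen_X(N)$ contains a minimal normal subgroup $N'$ of $X$, and put $Y=N\times N'$. The commuting groups $N$ and $N'$ are faithful and transitive on $\Delta$. So they are regular and isomorphic, and $Y_\alpha$ projects onto every simple factor of $Y$. If $\Cen_X(N)=1$, put $Y=N$. Let $\mathcal{F}$ be the set of simple factors of $Y$ onto which $Y_\alpha$ projects. It suffices to show that $\mathcal{F}$ is empty.

Suppose that it is not. Then $Y$ is not simple. As $\mathcal{F}$ is invariant under $G=YX_\alpha$, either $\mathcal{F}$ contains all the factors or $\mathcal{F}\cap\mathcal{F}^g=\emptyset$.

For a group $U$, let $\rho(U)$ be the smallest normal subgroup such that all composition factors of $U/\rho(U)$ have order less than $|T|$. Put $S=\rho(Y_\alpha)$. Then $S$ projects onto the factors in $\mathcal{F}$, and trivially to the others. By Scott's lemma on subdirect products, $S$ is a direct power of $T$. Its image on $\Ga(\alpha)$ is normal in a $2$-transitive group, so it is trivial or isomorphic to $T$. It follows that $\rho(Y_{\alpha\beta})=S\cap X_\alpha^{[1]}$. This group is normalized by $X_\alpha$ and by $g$, so it is trivial. Thus $S\cong T$, and $S$ acts on $\Ga(\alpha)$ as the socle of $X_\alpha^{\Ga(\alpha)}$.

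By Lemma~\ref{Basic}(b), $\langle S,S^g\rangle\trianglelefteq Y$. If $\mathcal{F}\cap\mathcal{F}^g=\emptyset$, this forces $S\trianglelefteq Y$. Then $S$ fixes $\Delta$ pointwise, contrary to Lemma~\ref{Basic}(d). So $S$ and $S^g$ are full diagonal subgroups of $Y$. These are self-normalizing, whence $S=Y_\alpha$ and $S^g=Y_\beta$. Write $S=\{(t,t,\dots)\}$ and $S^g=\{(t,t^{\varphi_2},t^{\varphi_3},\dots)\}$ with $\varphi_i\in\Aut(T)$. Each $\varphi_i$ centralizes the point stabilizer $S\cap S^g$, so $\varphi_i=1$ by Lemma~\ref{Centralizer}. Hence $S=S^g$ fixes $\beta$, a contradiction.
\end{proof}

Let $K$ be the kernel of $G$ on $\{T_1,\dots,T_\ell\}$. Let $\pi_i\colon K\to\Aut(T_i)$ be the conjugation map and $Z_i$ its kernel. Put $A=\pi_1(K_\alpha)$ and $w=|(Z_1)_\alpha|$, so that $|K_\alpha|=w|A|$.

\begin{lemma}\label{Stabilizer}
Suppose that $\ell\geqslant2$. Then $T_1\nleqslant A$, each $(Z_i)_\alpha$ is abelian, and $w$ is $1$ or a prime power less than $\ell$.
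\end{lemma}

\begin{proof}
We may assume that $K_\alpha\neq1$. Since $K/N$ is solvable, Lemma~\ref{NotSubdirect} shows that neither $\pi_i(K_\alpha)$ nor $\pi_i(K_\beta)$ contains $T_i$. Let $W_i$ be the group induced by $(Z_i)_\alpha$ on $\Ga(\alpha)$. If $W_i$ were transitive, then $Z_i$ would be transitive on $\Delta'$, so that $K=Z_iK_\beta$ and $\pi_i(K_\beta)\geqslant T_i$. Hence $W_i$ is an intransitive normal subgroup of $K_\alpha^{\Ga(\alpha)}$.

The socle $V$ of $X_\alpha^{\Ga(\alpha)}$ lies in $K_\alpha^{\Ga(\alpha)}$. If $V$ is nonabelian, it follows that $W_i=1$. Suppose that $V$ is an elementary abelian $p$-group. Since $X_{\alpha\beta}$ is transitive on $V\setminus\{0\}$, Clifford's theorem shows that $V$ is a homogeneous semisimple module for $K_{\alpha\beta}^{\Ga(\alpha)}$. This group is therefore faithful on the nonzero quotient $V/(V\cap W_i)$. As $W_i$ acts trivially on that quotient, we get $W_i<V$.

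In both cases $W_i$ is semiregular, so $(Z_i)_{\alpha\beta}=(Z_i)_\alpha^{[1]}$ is normal in $K_\alpha$. By symmetry it is normal in $K_\beta$, and so it is trivial. Thus $(Z_i)_\alpha\cong W_i$ is abelian.

Finally, let $w>1$. The group $X_{\alpha\beta}$ permutes the subspaces $W_i$ and is transitive on the hyperplanes of $V$. So every hyperplane contains one of the at most $\ell$ images of $W_1$. Counting hyperplanes gives $\ell\geqslant(|V|-1)/(|V|/w-1)>w$.
\end{proof}

\begin{proposition}\label{Reduction}
If $N$ is nonabelian, then $X$ is almost simple.
\end{proposition}

\begin{proof}
Suppose that $\ell\geqslant2$, and let $R_i=\pi_i(R\cap N)$. Now $|\Delta|=|K:K_\alpha|$ divides $|R|$, which divides $|R\cap N|\,|K:N|\,\ell!$. Therefore
\begin{equation}\label{Divides}
\prod_{i=1}^\ell|T_i:R_i|\quad\text{divides}\quad w\,|A|\,\ell!.
\end{equation}
We shall use the bound $v_r(\ell!)\leqslant(\ell-1)/(r-1)$.

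{\bf Step 1.} We show that $T$ is one of the groups in Theorem~\ref{Kazarin}. Suppose that $R$ is intransitive on the $T_i$, and let $N_0$ be the product of the factors in one orbit. Then $(N_0)_\alpha$ is abelian by Lemma~\ref{Stabilizer}, so $(RN_0)_\alpha$ is solvable. Since $RN_0=R\,(RN_0)_\alpha$, Theorem~\ref{Kazarin} applies.

If $R$ is transitive on the $T_i$, then the $R_i$ are isomorphic. By Lemma~\ref{Out}(a), some prime $r$ divides $|T|$ and none of the $|R_i|$. Now \eqref{Divides} and Lemma~\ref{Out}(b) give
\[
r|T|_r^{\ell-2}\leqslant|T|_r^{\ell-1}/|\Out(T)|_r\leqslant(\ell-1)(\ell!)_r.
\]
For odd $r$ this gives $3^{(\ell-1)/2}\leqslant\ell-1$, which is false. For $r=2$ we have $|T|_2\geqslant4$, which forces $\ell=2$ and $|T|_2=2|\Out(T)|_2$. Hence $T\cong\PSL_2(q)$.

{\bf Step 2.} Choose primes $a$ and $b$ from the table below, where ppd means a primitive prime divisor and $\PSL_2(4)$ is treated as $\PSL_2(5)$.
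\begin{center}\small
\begin{tabular}{|l|l|}
\hline
$T$ & $a,\ b$\\
\hline
$\PSL_2(p^f)$, $p$ odd, $p^f$ not a Mersenne prime & $p$, a ppd of $p^{2f}-1$\\
$\PSL_2(p)$, $p\geqslant7$ a Mersenne prime & $p$, $2$\\
$\PSL_2(2^f)$, $f\geqslant4$, $f\neq6$ & ppds of $2^f-1$ and $2^{2f}-1$\\
$\PSL_2(8)$; $\PSL_2(64)$ & $7,3$;\ \ $7,13$\\
$\PSL_3(q)$ with $q=3;\,4;\,5;\,7;\,8$ & $13,2$;\ \ $5,7$;\ \ $5,31$;\ \ $7,19$;\ \ $7,73$\\
$\PSU_3(8)$; $\PSU_4(2)$; $\M_{11}$; $\A_8$ & $7,19$;\ \ $3,5$;\ \ $3,11$;\ \ $5,7$\\
\hline
\end{tabular}
\end{center}
Define $\nu(n)=v_a(n)/v_a(|T|)+v_b(n)/v_b(|T|)$. The lists of maximal subgroups show that no solvable subgroup of $T$ has order divisible by $ab$. So $\nu(|T_i:R_i|)\geqslant1$, and \eqref{Divides} yields
\begin{equation}\label{Nu}
\ell\leqslant\nu(|A|)+\nu(w\,\ell!).
\end{equation}
Unless $T$ is $\A_6$, $\PSU_4(2)$, $\M_{11}$ or $\A_8$, no proper subgroup of $T$ has order divisible by $ab$, and $\nu(|\Out(T)|)\leqslant1/2$. For the first three exceptions, $\nu(|\Out(T)|)=0$ and $\nu(|S|)\leqslant3/2$ for all $S<T$. Hence $\nu(|A|)\leqslant3/2$ if $T\neq\A_8$.

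{\bf Step 3.} We claim that $\nu(w\,\ell!)<\ell-3/2$. If $a$ and $b$ are odd, then
\[
\nu(w\,\ell!)\leqslant\lfloor\log_3(\ell-1)\rfloor+v_3(\ell!)+v_5(\ell!).
\]
For $\ell=2,\dots,11$ the right side equals $0,1,2,3,4,4,4,6,8,8$. For $\ell\geqslant12$ it is at most $\log_3(\ell-1)+3(\ell-1)/4<\ell-3/2$. If $b=2$, then $a\geqslant7$ and $v_2(|T|)\geqslant3$. In this case $\nu(w\,\ell!)\leqslant1/3$ for $\ell=2$, and $\nu(w\,\ell!)\leqslant\log_7(\ell-1)+(\ell-1)/2<\ell-3/2$ for $\ell\geqslant3$. The claim follows, and \eqref{Nu} shows that $T=\A_8$.

For $T=\A_8$ we have $\nu(|A|)\leqslant2$. Also $\nu(w\,\ell!)$ is $0$ for $\ell\leqslant4$, and is at most $\log_5(\ell-1)+5(\ell-1)/12<\ell-2$ for $\ell\geqslant5$. So $\ell=2$ and $w=1$. Since neither $25$ nor $49$ divides $2|A|$, one $R_i$ has order divisible by $5$ and the other has order divisible by $7$. Such solvable subgroups of $\A_8$ have orders at most $60$ and $168$ respectively. The left side of \eqref{Divides} is then at least $336\cdot120$, whereas $2|A|\leqslant2\cdot7!$. This contradiction shows that $\ell=1$, and Lemma~\ref{NotSubdirect} completes the proof.
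\end{proof}

\section{The almost simple case}\label{SecAS}

We keep Hypothesis~\ref{Hypo}, and let $X$ be almost simple with socle $T$. Put
\[
H=X_\alpha,\qquad M=T_\alpha,\qquad M'=T_\beta=M^g,\qquad L=M\cap M'.
\]
Then $G=RH=TH$, so Theorem~\ref{Factor} applies. In every case $M\neq1$. In case (b) this is because $q+1$ divides $|H|$, while $|\Out(T)|<q+1$.

\begin{lemma}\label{Tools}
The following statements hold.
\begin{itemize}
\item[(a)] $M$ is transitive on $\Ga(\alpha)$, and $T=\langle M,M'\rangle$.
\item[(b)] Let $1\neq P<T$ be normalized by $H$. Then $P^g\neq P$, the $M$-orbit of $P^g$ under conjugation has length $k$, and $H$ is $2$-transitive on this orbit.
\item[(c)] If $P=M^{(\infty)}$ is quasisimple, then it induces the socle of $H^{\Ga(\alpha)}$, and $T=\langle P,P^g\rangle$.
\item[(d)] If $\bfO_r(T_\alpha^{[1]})\neq1$ for a prime $r$, then $\bfO_r(X_{\alpha\beta}^{\Ga(\alpha)})\neq1$.
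\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{Basic}(b). The map $\alpha^x\mapsto P^x$ is well defined and $X$-equivariant, so on $\Ga(\alpha)$ it is injective or constant. If it is constant, or if $P^g=P$, then $M$ and $M'$ both normalize $P^g$, contrary to (a). This proves (b).

In (c), if $P$ fixed $\beta$ then $P\leqslant(M')^{(\infty)}=P^g$, contrary to (b). So $P$ is transitive on $\Ga(\alpha)$, and Lemma~\ref{Basic}(b) applies.

If $\bfO_r(X_{\alpha\beta}^{\Ga(\beta)})=1$, then $\bfO_r(T_\alpha^{[1]})$ is a normal subgroup of $T_\beta^{[1]}$. It then equals $\bfO_r(T_\beta^{[1]})$ and is trivial by Lemma~\ref{Basic}(a). This proves (d).
\end{proof}

Since $T$ is transitive on the edges, a bipartite $\Ga$ is the graph on the cosets of $M$ and $M'$ in $T$, adjacent when they intersect. If $M$ is self-normalizing and $(M,M')$ lies in a self-paired orbital of $T$ on the conjugates of $M$, then $\Ga$ is that orbital graph or its standard double cover. Conversely, the coset graph of a pair $(M,M')$ is connected if $\langle M,M'\rangle=T$, and it is vertex-transitive if an automorphism of $T$ interchanges $M$ and $M'$. We use these remarks to construct each graph of Table~\ref{TabMain} as it arises.

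\subsection{The infinite families}

\begin{lemma}\label{CaseA}
In case \emph{(a)} of Theorem~\emph{\ref{Factor}}, $\Ga$ is $\K_{q+1}$, $\mathcal{I}(n,q)$ or $\mathcal{A}(n,q,C)$.
\end{lemma}

\begin{proof}
Here $M$ is the stabilizer of a set $vC$, where $C\leqslant\GF(q)^\times$ contains the scalars in $\SL_n(q)$. Apply Lemma~\ref{Tools}(b) to the stabilizer $P$ of $\langle v\rangle$. If $n\geqslant3$, then $M$ is transitive on the other projective points, and the lines through $\langle v\rangle$ give blocks for $H$. So $P^g$ is the stabilizer of a hyperplane, and $\Ga$ is bipartite. If $n=2$, then points are hyperplanes. In both cases $M'$ is the stabilizer of a set $\varphi C$, and $L$ is the stabilizer of $\ker\varphi$ in $M$.

If $\varphi(v)=0$, then $n\geqslant3$ and $L$ multiplies $\varphi$ by every nonzero scalar. Hence $C=\GF(q)^\times$ and $\Ga=\mathcal{I}(n,q)$. Otherwise we may take $\varphi(v)=1$, and if $\Ga$ is bipartite then $\Ga=\mathcal{A}(n,q,C)$. If $\Ga$ is not bipartite, then $n=2$ and $-1\in C$. In suitable coordinates, $uC$ and $u'C$ are adjacent exactly when $\det(u,u')\in C$. The vectors $(1,0)$, $(0,1)$ and $(1,1)$ give a triangle, so the $2$-arc-transitive graph $\Ga$ is complete.
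\end{proof}

\begin{lemma}\label{CaseB}
In case \emph{(b)} of Theorem~\emph{\ref{Factor}}, either Lemma~\emph{\ref{CaseA}} applies, or $\Ga$ is the graph in row \emph{1}, \emph{2}, \emph{11} or \emph{14} of \emph{Table~\ref{TabMain}}, or the standard double cover of the graph in row \emph{1} or \emph{2}.
\end{lemma}

\begin{proof}
Let $q=p^f$. As $R$ fixes a projective point, $H$ is transitive on the $q+1$ points. If $M=2^2$, then $q$ is odd, $k=4$, and $|H|$ divides $8f$. This gives $3\mid f$ and $q+1\leqslant8f$, which is impossible.

So $M$ has a characteristic cyclic subgroup of index at most two, and this subgroup is transitive on $\Ga(\alpha)$. Hence $k$ is an odd prime dividing $q+1$, and $H\leqslant\Z_{q+1}{:}\Z_{2f}$. Let $Y=H\cap\Z_{q+1}$. Since $H^{\Ga(\alpha)}=\AGL_1(k)$, the number $k-1$ divides $|H:Y|$, which divides $2f$. If $|Y_\beta|>2$, then $Y_\beta$ is the only cyclic subgroup of its order in $H_\beta\cap\PGL_2(q)$. It is then normalized by $g$ as well as by $H$, contrary to Lemma~\ref{Basic}(a). Thus $|Y|$ divides $2k$, and
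\[
k\mid q+1,\qquad k-1\mid2f,\qquad q+1\mid4kf.
\]
For odd $q$ we get $3^f+1\leqslant4f(2f+1)$, so $f\leqslant4$. For even $q$ we get $2^f+1\leqslant f(2f+1)$, so $f\leqslant6$. The solutions are
\[
(q,k)=(4,5),\ (5,3),\ (8,3),\ (9,5),\ (11,3),\ (27,7).
\]
If $q=4$, then Lemma~\ref{CaseA} applies with $T=\PSL_2(5)$. If $q=8$, then $9$ divides $|H|$, contrary to Lemma~\ref{Basic}(c).

{\bf Case 1:} $q=5$. If $M=\Z_3$, then $H=\Sy_3$, and $H_\beta$ is generated by a transposition of $\Sy_5$ that inverts both $M$ and $M'$. Then $M$ and $M'$ fix a common letter, contrary to Lemma~\ref{Tools}(a). So $M=\Sy_3$, whose nontrivial subdegrees are $3$ and $6$. This gives the Petersen graph, with group $\Sy_5$, or its standard double cover.

{\bf Case 2:} $q=9$. Since $H$ induces $\AGL_1(5)$ and $H/M$ is elementary abelian, $M=\D_{10}$ and $|L|=2$. The group $L$ lies in exactly $|\Nor_T(L):L|=4$ conjugates of $M$. The maximal subgroups of $T$ containing $M$ are two copies of $\A_5$, and each contains exactly one further conjugate of $M$ through $L$. So exactly one conjugate $M'$ satisfies $M\cap M'=L$ and $\langle M,M'\rangle=T$. Its orbital is therefore self-paired and $\Aut(T)$-invariant. This gives row 2, with group $\Aut(T)$, or its standard double cover.

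{\bf Case 3:} $q=11$ or $27$. The group $H\cap\PGL_2(q)$ is transitive on the projective line, has order at most $4k=q+1$, and contains elements inverting $Y$. So it is a regular dihedral group. As $q\equiv3\pmod4$, its involutions lie in $T$. Thus $M=\D_{q+1}=\Cen_T(z)$ for an involution $z$. Since $|\Delta|$ and $k$ are odd, $\Ga$ is bipartite. Also $L=2^2$, so $M'=\Cen_T(z')$ with $z'\neq z$ commuting with $z$.

The group $T$ has two orbits on such pairs $(z,z')$. They are interchanged by reversal, and also by $\PGL_2(q)$. So there is exactly one graph, and it admits $\Aut(T)$. The vertex stabilizer induces $\AGL_1(k)$ on the $k$ four-subgroups of $M$, so the graph is $2$-arc-transitive. This gives rows 11 and 14.
\end{proof}

\begin{lemma}\label{CaseCD}
In case \emph{(c)} of Theorem~\emph{\ref{Factor}}, $\Ga$ is $\K_n$ or its standard double cover. Case \emph{(d)} does not occur.
\end{lemma}

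\begin{proof}
Let $P=M^{(\infty)}$. In case (c) the assertion is clear for $j=1$, so let $j\geqslant2$. Let $x$ and $y$ be the $j$-sets of fixed points of $P$ and $P^g$. By Lemma~\ref{Tools}(b), $x\neq y$ and $H$ is $2$-transitive on $y^M$. The sets $x$ and $y$ are not disjoint, since no group is $2$-transitive on the $j$-subsets of an $(n-j)$-set. The members of $y^M$ that meet $x$ in $x\cap y$ form a block of size greater than one, so $M$ stabilizes $x\cap y$. By symmetry so does $M'$, contrary to Lemma~\ref{Tools}(a).

In case (d), Lemma~\ref{Tools}(c) leaves three possibilities.

{\bf Case 1:} $P=\Omega_4^-(q)$ in $\POm_5(q)$ with $q$ odd, or $P=\SU_3(q)$ in $\PSU_4(q)$ with $q\geqslant3$. Here $P$ fixes a nonsingular vector $v$, and $P_\beta$ fixes the nonsingular point corresponding to $P^g$. Suppose that $P_\beta$ is a Borel subgroup of $P$. The fixed space of its unipotent radical is $\langle v,e\rangle$ with $e\in v^\perp$ singular, and $P_\beta$ multiplies $e$ by every nonzero scalar. So $\langle v\rangle$ is its only nonsingular fixed point. The only other possibility is $P_\beta=\A_5<\Omega_4^-(3)$, which is irreducible on $v^\perp$. In either case $P^g=P$, a contradiction.

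{\bf Case 2:} $P=\Omega_4^-(q)$ in $\Sp_4(q)$ with $q\geqslant4$ even. Now $P_\beta$ is a Borel subgroup of $P$. It fixes a projective point, but no nonzero vector or linear form. If $P$ and $P^g$ preserve quadratic forms $Q$ and $Q'$ polarizing to the symplectic form, then $P_\beta$ fixes the linear form $\sqrt{Q+Q'}$. So $Q=Q'$ and $P^g=P$. Otherwise $P^g=\Sp_2(q^2)$, and $P^g$ contains the elements of order $q^2-1$ in $P_\beta$. But such elements of $\Sp_2(q^2)$ have no eigenvalue in $\GF(q)$. Both alternatives are impossible.

{\bf Case 3:} $P=\Sp_{2m-2}(2)$ in $\Omega^+_{2m}(2)$ with $m\geqslant4$. Then $k=2^{m-2}(2^{m-1}\pm1)$. The orbits of $P=M$ on the other nonsingular vectors have lengths $2^{2m-2}-1$ and $2^{m-1}(2^{m-1}-1)$. For $m=4$, the group $P$ is transitive on each of the two further classes of $120$ subgroups arising from triality. None of these lengths equals $k$.
\end{proof}

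\subsection{The exceptional pairs}

\begin{lemma}\label{CaseOrbits}
If $(T,M)$ lies in \emph{Table~\ref{TabOrbits}}, then $\Ga$ is a complete graph or the graph in row \emph{7} or \emph{8} of \emph{Table~\ref{TabMain}}, or the standard double cover of one of these, or the graph in one of rows \emph{20--24}.
\end{lemma}

\begin{proof}
By Lemma~\ref{Tools}(b), $k$ is one of the listed orbit lengths, and $k(k-1)$ divides $|\Nor_{\Aut(T)}(M)|$. The first seven pairs give complete graphs, their standard double covers, and complete bipartite graphs. For the other pairs, only the following values of $k$ survive.

For $T=\HS$ with $k=22$, and for $T=\PSU_3(5)$ with $k=7$, we obtain rows 8 and 7 or their standard double covers. For $T=\PSL_3(8)$ with $k=8$, the groups $M$ and $M'$ lie in a common parabolic subgroup, which is impossible. For $T=\PSL_5(2)$ with $k=64$, the group $H_\beta=\GL_2(2)\times\GL_3(2)$ acts on $\Ga(\alpha)\setminus\{\beta\}$ as on the nonzero $2\times3$ matrices. It preserves rank, so it is intransitive. For $k=7$ we get the incidence graph of $2$-spaces and $3$-spaces, which is row 20.

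Let $T=\PSU_3(5)$ and $k=15$. Then $M$ and $M'$ lie in different classes, and $\Out(T)=\Sy_3$ permutes the three classes naturally. The orbit of length $15$ between two classes is unique, and $\A_7$ is $2$-transitive on it. So there is one graph, and it is preserved by the automorphisms interchanging the two classes. This is row 22.

Let $T=\PSU_4(3)$ and $k=21$. Then $\Nor_{\Aut(T)}(M)=\PSL_3(4){:}2^2$ contains an element $\sigma$ that interchanges the point and line stabilizers of $M$. So $\sigma$ interchanges the two orbits of length $21$, and they give isomorphic bipartite graphs. If $\tau\in\Aut(T)$ interchanges the two classes of $\PSL_3(4)$, then $\tau$ or $\tau\sigma$ preserves a given one of these graphs. This is row 23.

Finally, let $(T,k)=(\PSU_3(3),7)$ or $(\M_{12},11)$. If $M$ is not maximal, then $T=\M_{12}$ and $M$ is the stabilizer of one point from each of the two $12$-point actions. The orbits of length $11$ then place $M$ and $M'$ in a common $\M_{11}$, which is impossible. So $M$ is maximal, with permutation character $1a+7bc+21a$ or $1a+16ab+45a+66a$. As it has non-real constituents, the two orbitals of valency $k$ are paired with each other. Hence $\Ga$ is bipartite, and the two orbitals give the same graph. The group $\Nor_{\Aut(T)}(M)=\PGL_2(k)$ has no transitive action of degree $k$, so it interchanges the two orbitals. Thus the graph admits $\Aut(T)$, and we obtain rows 21 and 24.
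\end{proof}

\begin{lemma}\label{CasePairs}
If $(T,M)$ lies in \emph{Table~\ref{TabPairs}}, then $\Ga$ is the graph in one of rows \emph{3--6}, \emph{9}, \emph{10}, \emph{12}, \emph{13} and \emph{15--19} of \emph{Table~\ref{TabMain}}, or the standard double cover of the graph in row \emph{3}.
\end{lemma}

\begin{proof}
We take the rows of Table~\ref{TabPairs} in turn.

{\bf Row 1.} Let $(T,M)=(\PSL_2(11),\A_4)$. If $k=3$ then $L=\bfO_2(M)=\bfO_2(M')$, which is impossible. So $k=4$ and $L=\Z_3$. Again $L$ lies in exactly four conjugates of $M$, and the maximal subgroups containing $M$ are two copies of $\A_5$. The argument in Case 2 of Lemma~\ref{CaseB} gives row 3 of Table~\ref{TabMain} or its standard double cover.

If $q=16$, then $L=\A_4$ or $\D_{10}$ is self-normalizing in $T$. So $M$ is the only subgroup $\A_5$ containing $L$, a contradiction.

In the remaining cases $q$ is prime, $M$ is maximal in $T$ and self-normalizing in $\PGL_2(q)$, and so $H=M$. If $M=\A_5$ then $L=\A_4$ or $\D_{10}$, and if $M=\Sy_4$ then $L=\D_8$ or $\Sy_3$. The normalizers of these four groups in $\PGL_2(q)$ are $\Sy_4$, $\D_{20}$, $\D_{16}$ and $\D_{12}$. Each contains $L$ with index two, so it determines the coset $Lg$. Hence each $L$ gives exactly one graph, which is non-bipartite precisely when $g\in T$. This happens for $L=\D_{10}$ with $q=19$ or $59$, and for $L=\Sy_3$ with $q=23$. We obtain rows 4--6, 9, 10, 12, 13 and 15--17 of Table~\ref{TabMain}.

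{\bf Row 2.} Let $r$ be the largest prime dividing $|M|$. Since $\bfO_r(M)\neq\bfO_r(M')$, the group $\bfO_r(M)$ does not fix $\beta$. So $k=r$, and $H$ induces all $r-1$ automorphisms on $\bfO_r(M)$. This excludes $r=13$, $73$ and $11$, whose normalizers in $\Aut(T)$ are $13{:}6$, $73{:}18$ and $11{:}5$.

If $T=\PSL_3(4)$, then $|\Delta|=960$ and $R\leqslant\Nor_{\Aut(T)}(2^4{:}\D_{10})=\AGaL_1(16)$, a group of order $960$. So $G\geqslant\PGaL_3(4)$ and $H\geqslant(7{:}3)\times\Sy_3$. Now $2$-transitivity forces $H=(7{:}6)\times\Sy_3$. If $T=\PSU_3(8)$, then $R$ fixes one of the $513$ isotropic points. So $513$ and $18$ divide $|H|$, and $H=57{:}18$. In both cases the derived subgroup of $H_\beta$ has order three and is normal in $H$. It is normalized by $g$, contrary to Lemma~\ref{Basic}(a).

{\bf Row 3.} Here $M$ contains the group $Q$ of elations with some center $x$, and $M$ is transitive on the lines through $x$. As in Lemma~\ref{CaseA}, $Q^g$ is the group of elations with some axis $y$. If $x$ lies on $y$, then Lemma~\ref{Tools}(b) shows that $L$ contains $QQ^g$. This group has order $q^3$, which does not divide $|M|$.

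So $x$ is not on $y$, and $k=q^2$. The stabilizer of $x$ and $y$ in $\PGaL_3(q)$ is $\GaL_2(q)$, and $L=\GaL_1(q^2)\cap T$ is unique up to conjugacy in it. Since $M=QL$ and $M'=Q^gL$, the graph is unique. It is connected because $\langle Q,Q^g\rangle=T$. The group $\GaL_1(q^2)$ is a Sylow normalizer in $\GaL_2(q)$, so by the Frattini argument it is normalized by a duality interchanging $x$ and $y$. The graph therefore admits $\Aut(T)$, with vertex stabilizer $\AGaL_1(q^2)$. This gives rows 18 and 19 of Table~\ref{TabMain}.

{\bf Row 4.} Apply Lemma~\ref{Tools}(b) to $P=\Nor_T(\bfO_2(M))$, the stabilizer of a totally isotropic line. The group $M$ has two orbits on the other totally isotropic lines: those meeting the given line, and those missing it. Each orbit contains both intersecting pairs and disjoint pairs, so $H$ is $2$-transitive on neither.

{\bf Row 5.} Suppose that $P=M^{(\infty)}\cong\A_5$. Identify $\Aut(T)$ with the Weyl group $W(E_6)$. Up to conjugacy, $P$ is one of the two kinds of $\A_5$ in $W(A_5)=\Sy_6$. If $k=6$, then $g$ normalizes a subgroup of order five in $P$. The normalizer $(5{:}4)\times2$ of that subgroup normalizes $P$, which is impossible. If $k=5$, then $P\cap P^g=\A_4$. On restriction to $\A_6$, the reflection representation of $W(E_6)$ is the permutation module of degree six. So the fixed spaces of $P$ and $\A_4$ have dimensions $2$ and $3$, or $1$ and $1$. In either case $P$ and $P^g$ fix a common nonzero vector, contrary to Lemma~\ref{Tools}(c).

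Now let $M$ be a $\{2,3\}$-group and $Q=\bfO_3(M)$. Then $k$ is a prime power and $k(k-1)$ is a $\{2,3\}$-number, so $k\in\{3,4,9\}$. As $|Q|\geqslant27$, we have $\bfO_3(T_\alpha^{[1]})\neq1$, and Lemma~\ref{Tools}(d) forces $k=4$. Then $Q$ and $Q^g$ are distinct normal subgroups of $L$. So $|Q|=27$, and $S=QQ^g$ is a Sylow $3$-subgroup of $T\cong\PSp_4(3)$. By the Borel--Tits theorem, $M$ lies in a maximal parabolic subgroup. Its unipotent radical has order $27$ and lies in $S$, so it equals $Q$. But $g$ normalizes $S$, and hence both maximal parabolic subgroups above $S$. So $Q^g=Q$, a contradiction.

{\bf Row 6.} If $M=\PSL_3(3)$, then $M$ is the stabilizer of a non-incident point and hyperplane, and $k=13$. Up to duality, $L$ is the stabilizer in $M$ of a point of that hyperplane. This group fixes no other hyperplane and no other point off the hyperplane, so $M'=M$, a contradiction. In the other two cases, Lemma~\ref{Tools}(c) shows that the normal subgroup of order $4$ or $5$ lies in $T_\alpha^{[1]}$. A point stabilizer in a $2$-transitive group with socle $\A_6$ has trivial $\bfO_2$, and one with socle $\PSL_2(16)$ has trivial $\bfO_5$. This contradicts Lemma~\ref{Tools}(d).

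{\bf Row 7.} Let $T=\PSp_6(3)$ and $P=M^{(\infty)}$. Then $P_\beta=3^3{:}13$ has no quotient of order three, so it also lies in $P^g$. Its preimage in $\Sp_2(27)$ contains a torus with two non-isomorphic irreducible summands on $\GF(3)^6$, together with a root subgroup. Hence its centralizer in $\mathrm{End}(\GF(3)^6)$ is the field $\GF(27)$. This field determines $P$, so $P^g=P$, a contradiction.

Let $T=\Omega_7(3)$. Then $\Aut(T)=\GO_7(3)/\{\pm1\}$, and $M=W(E_7)/\{\pm1\}$ acts on the root lattice modulo $3$. The group $L$ is the image of $W(E_6)$ or $W(A_7)$, and has no outer automorphisms. An isometry centralizing $L$ fixes each root of the subsystem up to sign, and the sign is constant because the Dynkin diagram is connected. These roots span the whole space or a degenerate hyperplane. So the isometry is $\pm1$. Thus $g\in L$, a contradiction.

Let $T=\Omega_8^+(2)$. We may take $M=\A_9$ to act on the even-weight vectors of $\GF(2)^9$, with quadratic form half the weight. Then $L=\A_8$ fixes the singular vector $u=e_1+\dots+e_8$. Its composition factors have dimensions $1,6,1$, so it fixes no totally singular $4$-space. As $g$ normalizes $L$, it follows that $g\in\GO_8^+(2)$. The module is isomorphic to the permutation module of $\A_8$. So the only nontrivial linear automorphism centralizing $L$ is $x\mapsto x+x_9u$. It sends $e_1+e_9$ to a vector of weight eight, so it is not an isometry. Therefore $g\in\Sy_8$, and $g$ normalizes $M$, a contradiction.

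{\bf Row 8.} Here $M^{(\infty)}$ is simple and is not the socle of a $2$-transitive group, contrary to Lemma~\ref{Tools}(c).
\end{proof}

\section{Proof of Theorem~\ref{Main}}

By Theorem~\ref{Quotient}, $\Si$ is a normal cover of $\Ga=\Si_N$, and $\Ga$ is $(X/N,2)$-arc-transitive. By the choice of $N$, every nontrivial normal subgroup of $X/N$ has at most two orbits. If $\Ga$ is bipartite, then its parts lift to the parts of $\Si$. If $\Si$ is bipartite and $\Ga$ is not, then every $N$-orbit meets both parts of $\Si$. So $\Ga$ inherits the hypothesis of the theorem.

We may therefore replace $(\Si,X)$ by $(\Ga,X/N)$. Either $\Ga$ is complete bipartite, or Hypothesis~\ref{Hypo} holds. In the latter case, Lemma~\ref{Affine}, Proposition~\ref{Reduction} and Lemmas~\ref{CaseA}--\ref{CasePairs} show that one of (a)--(f) holds.

We turn to the converse. The graphs in (a) are circulants, those in (b) are Cayley graphs of the socle, and (c) and (d) are covered by Proposition~\ref{Examples}. For (f), take the direct products with $\Z_2$ of the groups acting on the non-bipartite graph.

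The graphs in Table~\ref{TabMain} were constructed in Section~\ref{SecAS}, together with $2$-arc-transitive groups $X$. In rows 1--6 and 9--17, $H$ is transitive on the projective line, so a point stabilizer in $X$ is solvable and vertex-transitive. For rows 7, 8 and 18--23 we use the following factorizations from \cite[Theorem~1.1]{LX}:
\[
\begin{array}{lll}
\PSU_3(5)=(5^{1+2}{:}8)\,\A_7, & \HS=(5^{1+2}{:}8{:}2)\,\M_{22}, & \PSL_3(3)=(13{:}3)\,\AGaL_1(9),\\
\PGaL_3(4)=(21{:}6)\,\AGaL_1(16), & \PSL_5(2)=(31{:}5)\,\Pa_2, & \PSU_3(3)=(3^{1+2}{:}8)\,\PSL_2(7),
\end{array}
\]
and $\PSU_4(3)=\Pa_1\PSL_3(4)$. In each case the first factor is a Sylow normalizer or a solvable parabolic subgroup, and it is transitive on $\Delta$. By the Frattini argument, its normalizer in $X$ is solvable and vertex-transitive.

In row 24, $M=\PSL_2(11)$ is $3$-homogeneous on twelve points. So the solvable triple stabilizer $3^2{:}2\Sy_4$ is transitive on $\Delta$. Suppose that this graph has a $2$-arc-transitive group containing a solvable vertex-transitive subgroup $S$. A proper normal quotient of it would have valency $11$ and order a proper divisor of $288$ on our list, and so would be $\K_{12}$ or its standard double cover. In that case the standard vertex stabilizer $\PSL_2(11)$ need not act on the quotient, so we argue directly with the full automorphism group $\widehat X\geqslant\M_{12}.2$.

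The subgroup $\M_{12}$ is primitive on each part. So a nontrivial normal subgroup of $\widehat X$ with at least three orbits would meet the part-preserving subgroup trivially. It would then have order two and centralize $\M_{12}$, which would make the orbital of valency $11$ self-paired. Hence $\widehat X$ satisfies Hypothesis~\ref{Hypo}. No other graph obtained from Lemma~\ref{Affine} and Section~\ref{SecAS} has order $288$ and valency $11$, so $\widehat X=\M_{12}.2$.

Now $S\cap\M_{12}$ has order divisible by $144$, so it lies in $\M_{11}$, $\M_{10}{:}2$ or $3^2{:}2\Sy_4$. It follows that $\bfO_3(S\cap\M_{12})=3^2$, with normalizer $3^2{:}2\Sy_4$ in $\M_{12}$. The outer automorphisms interchange the two classes of these normalizers. So $S\leqslant\M_{12}$, and $S$ is not vertex-transitive. This completes the proof of Theorem~\ref{Main}.
\qed

\medskip
{\bf Proof of Corollary~\ref{Cor}.}
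By Theorem~\ref{Quotient} we may assume that $\Si=\Ga$. For $\K_{n,n}$ we have $s\leqslant3$. The affine case is excluded by Lemma~\ref{Affine}.

A $3$-arc-transitive graph of valency at least three and girth at most four is complete bipartite. This excludes $\K_n$ and its standard double cover, $\mathcal{I}(n,q)$ with $n\geqslant4$, and $\mathcal{A}(n,q,C)$ with $n\geqslant3$. For $\mathcal{A}(2,p^f,C)$, the order of $X_{\alpha\beta}$ divides $(p^f-1)f$, so it is not divisible by $(k-1)^2$. The graph $\mathcal{I}(3,q)$ has girth six, and $\PSL_3(q)$ is transitive on the $4$-arcs starting in either part, so $s=4$.

For the graphs in Table~\ref{TabMain} and their standard double covers, $k(k-1)^{s-1}$ divides $|X_\alpha|$, which divides $|\Nor_{\Aut(T)}(M)|$. This leaves rows 1, 7, 11, 13 and 20, and the standard double cover of row 7; on the standard double cover of row 1 we have $|X_\alpha|=6$. In rows 1 and 11, $|X_\alpha|\leqslant12$. In rows 7 and 20, $27$ does not divide $|X_\alpha|$. So $s=3$ in these cases. In row 13 the graph is cubic with $|X_\alpha|=24$, so $s=4$ by Tutte's theorem \cite{Tutte}.
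\qed

\begin{thebibliography}{99}
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-regular graphs}, Springer, 1989.
\bibitem{BL} T. C. Burness and C. H. Li, On solvable factors of almost simple groups, \emph{Adv. Math.} 377 (2021), 107499.
\bibitem{Cameron} P. J. Cameron, \emph{Permutation groups}, Cambridge University Press, 1999.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, 1985.
\bibitem{DGLP} A. Devillers, M. Giudici, C. H. Li and C. E. Praeger, An infinite family of biquasiprimitive 2-arc transitive cubic graphs, arXiv:1103.5524.
\bibitem{DMM} S. F. Du, A. Malni\v{c} and D. Maru\v{s}i\v{c}, Classification of 2-arc-transitive dihedrants, \emph{J. Combin. Theory Ser. B} 98 (2008), 1349--1372.
\bibitem{FLLWXZ} T. Feng, C. H. Li, C. Li, L. Wang, B. Xia and H. Zou, A complete classification of solvable factors of almost simple groups, arXiv:2407.12416.
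\bibitem{HNP} A. Hassani, L. R. Nochefranca and C. E. Praeger, Two-arc transitive graphs admitting a two-dimensional projective linear group, \emph{J. Group Theory} 2 (1999), 335--353.
\bibitem{IP} A. A. Ivanov and C. E. Praeger, On finite affine 2-arc transitive graphs, \emph{European J. Combin.} 14 (1993), 421--444.
\bibitem{Kazarin} L. S. Kazarin, Groups that can be represented as a product of two solvable subgroups, \emph{Comm. Algebra} 14 (1986), 1001--1066.
\bibitem{LP} C. H. Li and J. Pan, Finite 2-arc-transitive abelian Cayley graphs, \emph{European J. Combin.} 29 (2008), 148--158.
\bibitem{LPZ} C. H. Li, J. Pan and Y. Zhang, $s$-Arc-transitive solvable Cayley graphs (cited from memory).
\bibitem{LSS} C. H. Li, \'A. Seress and S. J. Song, $s$-Arc-transitive graphs and normal subgroups, \emph{J. Algebra} 421 (2015), 331--348.
\bibitem{LX} C. H. Li and B. Xia, Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups, \emph{Mem. Amer. Math. Soc.} 279 (2022), no. 1375. Numbering follows arXiv:1408.0350.
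\bibitem{Praeger} C. E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to 2-arc transitive graphs, \emph{J. London Math. Soc.} (2) 47 (1993), 227--239.
\bibitem{PS} C. E. Praeger and L. H. Soicher, \emph{Low rank representations and graphs for sporadic groups}, Cambridge University Press, 1997.
\bibitem{Tutte} W. T. Tutte, A family of cubical graphs, \emph{Proc. Cambridge Philos. Soc.} 43 (1947), 459--474.
\bibitem{Zhou} J.-X. Zhou, A solution of Li--Xia's problem on $s$-arc-transitive solvable Cayley graphs, \emph{J. Combin. Theory Ser. B} 149 (2021), 147--160.
\end{thebibliography}

\end{document}
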